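# The Carlen–Lieb logarithmic trace inequality needs only monotonicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a one-page, self-contained proof of the main theorem of Carlen and Lieb's *Some trace inequalities for exponential and logarithmic functions*, including its strictness clause. The proof uses the monotonicity of the matrix logarithm and the multiplicativity of the determinant. It does not use Lieb's concavity theorem, the Golden–Thompson or Peierls–Bogoliubov inequalities, or any property of relative entropy. It shows that homogeneity and unitary covariance can be dropped from the hypotheses, and that concavity can be weakened to monotonicity. The same argument gives Carlen and Lieb's companion inequalities for powers and geometric means.

## 1. Introduction

Let $\mathbf P_n$ and $\mathbf H_n$ denote the positive definite and the Hermitian $n\times n$ matrices. We write $A\le B$ if $B-A$ is positive semidefinite. Concavity of a matrix-valued map refers to this order. A map $f$ is *monotone* if $A\le B$ implies $f(A)\le f(B)$.

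**Theorem CL** (Carlen and Lieb [1, Theorem 1.1]). *Let $F:\mathbf P_n\times\mathbf P_n\to\mathbf P_n$ satisfy the following conditions.*

1. *For each $Y$, the map $X\mapsto F(X,Y)$ is concave and homogeneous of degree one.*
2. *$F(UXU^*,UYU^*)=UF(X,Y)U^*$ for every unitary $U$.*
3. *For some $q\in\mathbb R$, $F(X,Y)=XY^q$ whenever $X$ and $Y$ commute.*

*Then for all $X,Y,Z\in\mathbf P_n$ with $\operatorname{Tr}Z=\operatorname{Tr}X$,*
$$\operatorname{Tr}[X\log F(Z,Y)]\le \operatorname{Tr}[X(\log X+q\log Y)].$$
*If $X\mapsto F(X,Y)$ is strictly concave, the inequality is strict when $Z$ and $Y$ do not commute.*

### Previous proofs

The theorem extends the case $p=1$ of an inequality of Hiai and Petz [2]. The only published proof for general $F$ that I know is the one in [1]. It has four ingredients:

- the Peierls–Bogoliubov inequality;
- Lieb's theorem that $W\mapsto\operatorname{Tr}e^{H+\log W}$ is concave [3];
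- an average over unitaries commuting with $Y$;
- the monotonicity of the logarithm.

The deep ingredient is Lieb's theorem. Tropp's short proof of it [4] rests in turn on the joint convexity of quantum relative entropy.

One can replace Lieb's theorem in that argument by the Golden–Thompson inequality $\operatorname{Tr}e^{H+K}\le\operatorname{Tr}[e^He^K]$. Carlen and Lieb do this for $F(Z,Y)=Y^{p/2}Z^pY^{p/2}$, using a refinement due to Friedland and So [5]. Equivalently, one can quote the fact that the measured relative entropy is at most the Umegaki relative entropy [2, 6].

This only relocates the difficulty, because Theorem CL contains Golden–Thompson (Remark 1). A complete proof along these lines must include a proof of that inequality. The known routes include the Lie–Trotter formula with a trace inequality for long products [7], pinching of tensor powers [8], and the matrix binomial inequality of Kumar and Meka [9]. One can also use data processing via Frenkel's integral formula [10], which now has short proofs [11, 12].

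### What is new

Of the four ingredients above, we keep only the monotonicity of the logarithm, and we include its two-line proof. We obtain a stronger statement.

**Theorem 1.** *Fix $Y\in\mathbf P_n$ and $q\in\mathbb R$. Let $f:\mathbf P_n\to\mathbf P_n$ be monotone or concave, with $f(D)=DY^q$ whenever $D$ commutes with $Y$. Then for all $X,Z\in\mathbf P_n$ with $\operatorname{Tr}Z=\operatorname{Tr}X$,*
$$\operatorname{Tr}[X\log f(Z)]\le \operatorname{Tr}[X(\log X+q\log Y)].\tag{1}$$
*The inequality is strict if $f$ is concave and $f\big(\frac{Z+I}2\big)\ne\frac{f(Z)+f(I)}2$.*

Theorem CL is the case $f=F(\cdot,Y)$. For its last clause, a matrix $Z$ that does not commute with $Y$ differs from $I$, so strict concavity gives the midpoint condition.

Section 2 contains the entire proof. Section 3, which is not needed for Theorem CL, derives Theorems 1.4 and 1.6 of [1] from the same lemma.

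The central device is to compare two elements with a common upper bound and then use a conserved trace. It comes from Crandall and Tartar's lemma on order-preserving maps [13] and from Li and Mathias's proof of Lidskii's theorem [14]. To my knowledge, its use for these trace inequalities is new, as is the weakening of the hypotheses.

## 2. The proof

We first recall why the logarithm is monotone. If $A\le B$ in $\mathbf P_n$, then $A^{-1/2}BA^{-1/2}\ge I$, so $A^{1/2}B^{-1}A^{1/2}\le I$, that is, $B^{-1}\le A^{-1}$. Applying this to $A+uI\le B+uI$ gives
$$\log B-\log A=\int_0^\infty\big[(A+uI)^{-1}-(B+uI)^{-1}\big]\,du\ \ge\ 0.\tag{2}$$

**Lemma 2.** *Suppose that $L:\mathbf P_n\to\mathbf H_n$ satisfies*

- (a) *$L(M)\le L(N)$ whenever $M\le N$ and $MN=NM$;*
- (b) *$L(tI)=(\log t)I$ for all $t>0$;*
- (c) *$\operatorname{Tr}L(N)=\operatorname{Tr}\log N$ for all $N$.*

*Then for all $X,M\in\mathbf P_n$,*
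$$\operatorname{Tr}[XL(M)]\le\operatorname{Tr}[X\log X]+\operatorname{Tr}M-\operatorname{Tr}X.$$

*Proof.* For $t>0$, let $P_t=\mathbf 1_{\{X>t\}}$ be the spectral projection of $X$ for $(t,\infty)$. Let $M_t$ be the matrix obtained from $M$ by replacing each eigenvalue $m_i$ by $\max(m_i,t)$. Put
$$K_t=L(M_t)-(\log t)I.$$
The matrix $M_t$ dominates, and commutes with, both $M$ and $tI$. So (a) and (b) give $K_t\ge L(M)-(\log t)I$ and $K_t\ge0$. Using these two facts and then (c),
$$\operatorname{Tr}\big[P_t\big(L(M)-(\log t)I\big)\big]\ \le\ \operatorname{Tr}[P_tK_t]\ \le\ \operatorname{Tr}K_t\ =\sum_{i:\,m_i>t}\log\frac{m_i}{t}.\tag{3}$$
Integrate over $t\in(0,\infty)$. Since
$$\int_0^x dt=x,\qquad\int_0^x\log t\,dt=x\log x-x,\qquad\int_0^m\log\frac mt\,dt=m,$$
the left side of (3) integrates to $\operatorname{Tr}[XL(M)]-\operatorname{Tr}[X\log X-X]$, and the right side integrates to $\operatorname{Tr}M$. ∎

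*Proof of Theorem 1.* If $f$ is concave, then it is monotone. Indeed, for $H\ge0$ and $0<\varepsilon<1$,
$$f(N+H)\ge(1-\varepsilon)f(N)+\varepsilon f(N+H/\varepsilon)\ge(1-\varepsilon)f(N),$$
and we let $\varepsilon\to0$. So in either case the map
$$G(N)=Y^{-q/2}f(N)Y^{-q/2}$$
is monotone. It fixes every $D\in\mathbf P_n$ that commutes with $Y$.

*Step 1: $G$ does not increase the trace.* Let $v$ be a unit eigenvector of $Y$, and put $P=vv^*$ and $Q=I-P$. For $N\in\mathbf P_n$ and $\varepsilon>0$, expanding $(\varepsilon P-Q)N(\varepsilon P-Q)\ge0$ gives the standard bound
$$N\le(1+\varepsilon)PNP+(1+\varepsilon^{-1})QNQ\le(1+\varepsilon)(v^*Nv)P+(1+\varepsilon^{-1})\|N\|Q=:D.$$
The matrix $D$ commutes with $Y$, so $G(N)\le G(D)=D$. Hence $v^*G(N)v\le(1+\varepsilon)\,v^*Nv$. Letting $\varepsilon\to0$ and summing over an orthonormal eigenbasis of $Y$ gives
$$\delta(N):=\operatorname{Tr}N-\operatorname{Tr}G(N)\ge0.$$

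*Step 2: the inequality.* Put
$$L(N)=\log(Y^{q/2}NY^{q/2})-q\log Y.$$
Property (a) follows from (2), and (b) is immediate. Property (c) holds because $\operatorname{Tr}\log=\log\det$ and the determinant is multiplicative. Apply Lemma 2 with $M=G(Z)$. Since $L(M)=\log f(Z)-q\log Y$ and $\operatorname{Tr}X=\operatorname{Tr}Z$, it gives
$$\operatorname{Tr}[X\log f(Z)]\le\operatorname{Tr}[X(\log X+q\log Y)]-\delta(Z).$$
By Step 1, this proves (1).

*Step 3: strictness.* Under the last hypothesis of the theorem, the matrix $J=G\big(\frac{Z+I}2\big)-\frac{G(Z)+I}2$ is positive semidefinite and nonzero. Therefore
$$0<\operatorname{Tr}J=\tfrac12\delta(Z)-\delta\big(\tfrac{Z+I}2\big)\le\tfrac12\delta(Z).$$
So $\delta(Z)>0$, and (1) is strict. ∎

This completes the proof of Theorem CL.

**Remark 1 (Golden–Thompson is a corollary).** Given $H,K\in\mathbf H_n$, take
$$F(Z,Y)=Y^{1/2}ZY^{1/2},\qquad Y=e^{-K},\qquad X=e^{H+K},\qquad Z=\mu\,e^{K/2}e^He^{K/2},$$
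where $\mu=\operatorname{Tr}e^{H+K}/\operatorname{Tr}[e^He^K]$. Theorem CL then reads $(\log\mu)\operatorname{Tr}X\le0$, that is, $\mu\le1$. Every self-contained proof of Theorem CL therefore proves Golden–Thompson. Here that work is done by the single line (3).

**Remark 2 (the strictness clause).** Read literally, strict concavity on all of $\mathbf P_n$ is incompatible with homogeneity of degree one. The midpoint condition in Theorem 1 is weaker, and it is not vacuous. For example, let $n=2$, let $Y$ be diagonal with distinct entries, and put
$$f(Z)=\operatorname{diag}\big(z_{11}-|z_{12}|^2/z_{22},\ z_{22}\big)\,Y^q.$$
This map is concave, and the midpoint condition holds exactly when $ZY\ne YZ$.

Step 3 works equally well with $I$ replaced by any $Z'$ such that $\delta(Z')\le\delta(Z)$. This includes every $Z'$ commuting with $Y$. Under hypothesis 2 of Theorem CL, it also includes $Z'=UZU^*$ for every unitary $U$ commuting with $Y$.

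## 3. The companion inequalities

Carlen and Lieb prove two further three-variable inequalities by separate arguments. For $\operatorname{Tr}Z=\operatorname{Tr}X$, $p,r>0$ and $0\le s\le1$, their Theorems 1.4 and 1.6 state
$$\operatorname{Tr}[X\log(Y^{p/2}Z^pY^{p/2})]\le p\operatorname{Tr}[X(\log X+\log Y)],\tag{4}$$
$$\operatorname{Tr}[X\log(Y^r\#_sZ^r)]\le r\operatorname{Tr}[X(s\log X+(1-s)\log Y)],\tag{5}$$
where $A\#_sB=A^{1/2}(A^{-1/2}BA^{-1/2})^sA^{1/2}$. Both are strict when $ZY\ne YZ$, provided $0<s<1$ in (5). The cases $Z=X$ are due to Hiai and Petz [2] and to Ando and Hiai [15], respectively.

In [1], inequality (4) is deduced from [5]. Inequality (5) is then deduced from (4) by differentiation in $s$, a majorization lemma and an iteration. Lemma 2 gives both directly.

**Theorem 3.** *Let $Y\in\mathbf P_n$, $r>0$, $0<s\le1$ and $a,b\in\mathbb R$. Put $c=2(a+bs)$ and*
$$T(N)=Y^a(Y^bN^rY^b)^sY^a.$$
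*Then for all $X,Z\in\mathbf P_n$ with $\operatorname{Tr}Z=\operatorname{Tr}X$,*
$$\operatorname{Tr}[X\log T(Z)]\le\operatorname{Tr}[X(rs\log X+c\log Y)].$$
*If $c\ne0$, equality holds if and only if $Z=X$ and $XY=YX$.*

Inequality (4) is the case $(r,s,a,b)=(p,1,p/2,0)$. Inequality (5) is the case $a=-b=r/2$ when $s>0$, and is an identity when $s=0$.

*Proof.* If $M\le N$ commute, then $M^r\le N^r$. The map $A\mapsto A^s$ is monotone (the Löwner–Heinz inequality): for $s<1$, the difference $B^s-A^s$ is the integral in (2) with the positive weight $\pi^{-1}\sin(\pi s)\,u^s$ inserted. Hence $T(M)\le T(N)$. Moreover,
$$T(tI)=t^{rs}Y^c,\qquad \det T(N)=(\det N)^{rs}(\det Y)^c.$$
So $L(N)=(\log T(N)-c\log Y)/(rs)$ satisfies (a)–(c), and Lemma 2 with $M=Z$ gives the inequality.

Equality clearly holds if $Z=X$ commutes with $Y$. Conversely, suppose that equality holds and $c\ne0$. Then the second inequality in (3), with $M=Z$, is an equality for almost every $t$. Fix such a $t$. Since $K_t\ge0$, the range of $I-P_t$ lies in $V:=\ker K_t$.

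Let $Z_t$ be the truncation of $Z$ defined in Lemma 2. Put $A=T(tI)=t^{rs}Y^c$ and $B=T(Z_t)$. Then $A\le B$ and $V=\ker(\log B-\log A)$. We claim that
$$V=\{v:\ A^kv=B^kv\ \text{ for all }k\ge0\}.\tag{6}$$
The integrand in (2) is continuous and positive semidefinite, so it annihilates each $v\in V$ for every $u>0$. Expanding in powers of $1/u$ gives $A^kv=B^kv$ for all $k$. The reverse inclusion holds because $\log$ agrees with a single polynomial on the spectra of $A$ and $B$.

By (6), $V$ is invariant under $A$ and $B$, and $A=B$ on $V$. Since $c\ne0$, the matrix $Y$ is a function of $A$. So the orthogonal projection $E_t$ onto $V$ commutes with both $Y$ and $B$. The formula
$$Z_t=\big(Y^{-b}(Y^{-a}BY^{-a})^{1/s}Y^{-b}\big)^{1/r}$$
can therefore be restricted to $V$, where $B=t^{rs}Y^c$. It gives $Z_t=tI$ on $V$, so $E_t\le\mathbf 1_{\{Z\le t\}}$. We have shown that
$$\mathbf 1_{\{Z>t\}}\ \le\ I-E_t\ \le\ \mathbf 1_{\{X>t\}}\qquad\text{for almost every }t>0.$$
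The outer terms integrate to $Z$ and $X$, which have equal traces. Hence the three projections coincide for almost every $t$. It follows that $Z=X$, and that $X=\int_0^\infty P_t\,dt$ commutes with $Y$. ∎
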